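\documentclass[reqno,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ep}{\epsilon}
\newcommand{\la}{\lambda}
\newcommand{\les}{\lesssim}
\newcommand{\wei}[1]{\langle #1\rangle}
\newcommand{\norm}[1]{\Vert #1\Vert}
\newcommand{\tn}[1]{|\!|\!| #1|\!|\!|}
\newcommand{\loc}{_{\mathrm{loc}}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\wt}{\widetilde}
\renewcommand{\Re}{\mathop{\mathrm{Re}}}
\renewcommand{\Im}{\mathop{\mathrm{Im}}}

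\begin{document}

\title{Stable Directions for Degenerate Excited States\\ with Large and Slowly Decaying Radiation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the cubic Schr\"odinger equation in $\R^3$ with a radial potential that has a simple eigenvalue $e_0$ and a triple eigenvalue $e_1>e_0$. For every small nonlinear excited state and every $\eta_+\in H^1$ with $|x|^{1/2}\eta_+\in L^2$, we find a solution that converges to the excited state plus the free wave $e^{it\Delta}\eta_+$. Neither smallness of $\eta_+$ nor a Fermi Golden Rule is assumed. In the resonant case with the Fermi Golden Rule, the exponent $1/2$ is optimal for the real branch of excited states. In that case we also obtain convergence modulo symmetries for all $\eta_+\in H^1$ on one branch, and under any positive power weight on the other.
\end{abstract}

\section{Introduction}

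This paper is about solutions of
\begin{equation}\label{NLS}
 i\partial_t\psi=H_0\psi+\la|\psi|^2\psi,\qquad H_0=-\Delta+V,\quad \la=\pm1,\quad x\in\R^3,
\end{equation}
which split, as $t\to\infty$, into an excited standing wave and a prescribed free wave. The equation is locally well-posed in $H^1$, and conserves the mass $M(\psi)=\int|\psi|^2$ and the energy \cite{Caz}. For radial $V$ it is invariant under the group $G=U(1)\times SO(3)$ of phase and spatial rotations. We make the following assumptions throughout.

\medskip\noindent{\bf Assumption A1:} {\it $V$ is real and radial, and $H_0$ has an eigenvalue $e_1<0$ whose eigenspace $\mathbf V$ has an orthonormal basis $\phi_j=x_j\varphi(|x|)$, $j=1,2,3$, with $\varphi$ real.}

\medskip\noindent{\bf Assumption A2:} {\it The only other eigenvalue is the ground state energy $e_0<e_1$, with normalized eigenfunction $\phi_0>0$, and $e_0\ne2e_1$.}

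\medskip\noindent{\bf Assumption A3:} {\it $V$ is smooth, $|\nabla^jV|\le C\wei{x}^{-10}$ for $j\le2$, and $0$ is neither an eigenvalue nor a resonance of $H_0$.}

\medskip
Gustafson and Phan \cite[Theorem 1.1 and Section 3]{GP} found two branches of standing waves $e^{-iEt}Q$ with $E=e_1+\la\ep^2$ and $\ep>0$ small. They are the $G$-orbits of
\[
 Q_E=x_1f_1(x_1^2,x_2^2+x_3^2),\qquad \wt Q_E=e^{i\arg(x_1+ix_2)}f_2(x_1^2+x_2^2,x_3^2),
\]
where $f_1,f_2$ are real. We call the elements of these orbits {\it excited states}. Both profiles decay exponentially and equal $\ep v_*+O(\ep^2)$ in $H^2$, and their projection onto $\mathbf V$ is a real multiple of $v_*$. Here, with $I=\int\phi_1^2\phi_2^2$,
\[
 v_*=(3I)^{-1/2}\phi_1\ \text{ for }Q_E,\qquad v_*=(4I)^{-1/2}(\phi_1+i\phi_2)\ \text{ for }\wt Q_E .
\]
The next assumption is used only where it is named.

\medskip\noindent{\bf Assumption A4:} {\it (Resonant case with the Fermi Golden Rule.) $e_0<2e_1$, and}
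\[
 \Im\big(\phi_0v^2,(H_0-2e_1+e_0-i0)^{-1}\phi_0v^2\big)>0\qquad\text{\it for all }v\in\mathbf V\setminus\{0\}.
\]

The main theorem of \cite{GP} extends work of Tsai and Yau \cite{TY} on simple eigenvalues. It requires A4 whenever $e_0<2e_1$. Let $\cL$ be the linearized operator at an excited state $Q$, and let $\eta_\infty$ lie in its continuous spectral subspace, with $\norm{\eta_\infty}_{W^{2,1}\cap H^2}\le\delta_0(\ep)$. The theorem then gives a solution within $O(1/t)$ of $e^{-iEt}(Q+e^{t\cL}\eta_\infty)$ in $H^2$. We know of no later improvement for degenerate excited states.

For an operator with a single eigenvalue, Gustafson, Nakanishi and Tsai \cite{GNT} prescribed any small $H^1$ radiation around a small ground state. The initial value problem has been studied for several simple eigenvalues \cite{NPT,CM1}, and on center-stable manifolds of unstable ground states \cite{MY}, under Fermi Golden Rule hypotheses. Kadar \cite{Ka} prescribed polynomially decaying radiation around the soliton of the energy-critical wave equation.

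Our first result removes the smallness of the radiation and the Fermi Golden Rule from the theorem of \cite{GP}, and weakens its decay and regularity hypotheses.

\begin{theorem}[Stable directions with large radiation]\label{T1}
Assume A1--A3. There is $\ep_0>0$ with the following property. Let $Q$ be an excited state with $0<\ep\le\ep_0$, and let $\eta_+\in H^1$ satisfy $|x|^{1/2}\eta_+\in L^2$, or $\eta_+\in L^p$ for some $1\le p<6/5$. Then for some $T$ there is a solution $\psi\in C([T,\infty);H^1)$ of \eqref{NLS} with
\begin{equation}\label{conv}
 \lim_{t\to\infty}\norm{\psi(t)-e^{-iEt}Q-e^{it\Delta}\eta_+}_{H^1}=0 .
\end{equation}
If $\eta_+\in W^{2,1}\cap H^2$, the difference in \eqref{conv} is $O(1/t)$ in $H^2$.
\end{theorem}

One would like \eqref{conv} for every $\eta_+\in H^1$. This is false, and in fact the weight $|x|^{1/2}$ cannot be replaced by any smaller power.

\begin{theorem}[Optimality of the weight]\label{T2}
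Assume A1--A4, and let $\ep$ be small. There is $\eta_+\in\bigcap_kH^k$, with $|x|^\sigma\eta_+\in L^2$ for all $0\le\sigma<1/2$, such that no solution of \eqref{NLS} satisfies \eqref{conv} for any $Q$ in the orbit of $Q_E$.
\end{theorem}

The obstruction is a torque: the radiation transfers angular momentum to $Q_E$, whose axis then keeps turning. Below the exponent $1/2$ one should therefore ask for convergence to the orbit. We say that an excited state is of {\it minimal type} if it lies in the orbit of $Q_E$ and $\la=-1$, or in the orbit of $\wt Q_E$ and $\la=1$. For each $\la$, this is the branch that locally minimizes the energy among odd functions of given mass.

\begin{theorem}[Stable directions in the energy space]\label{T3}
Assume A1--A4. Let $Q$ be an excited state with $0<\ep\le\ep_0$, and let $\eta_+\in H^1$. Suppose that either
\begin{itemize}
\item[\textup{(i)}] $Q$ is of minimal type, or
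\item[\textup{(ii)}] $|x|^\sigma\eta_+\in L^2$ for some $\sigma>0$.
\end{itemize}
Here $\ep_0$ depends only on $V$, except that in case \textup{(ii)} for the orbit of $\wt Q_E$ it also depends on $\sigma$. Then for some $T$ there is a solution $\psi\in C([T,\infty);H^1)$ of \eqref{NLS} with
\begin{equation}\label{orb}
 \lim_{t\to\infty}\ \inf_{g\in G}\norm{\psi(t)-gQ-e^{it\Delta}\eta_+}_{H^1}=0 .
\end{equation}
If $\eta_+$ is odd, A4 can be dropped.
\end{theorem}

\begin{remark}\rm
By the conservation laws, these solutions exist for all times if $\la=1$ or if $\eta_+$ is small in $H^1$. The radiation fields of \cite{GP} are covered; see Remark \ref{GPdata}.
\end{remark}

\begin{remark}\rm
We do not prove \eqref{orb} for $\sigma=0$ on the branch that is not of minimal type. Without A4, we do not prove it for $\sigma<1/2$ unless $\eta_+$ is odd. We also do not claim that $1/2$ is optimal for $\wt Q_E$.
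\end{remark}

Several ideas below come from earlier work. We follow \cite{GNT} in using the endpoint Strichartz estimate for $H_0$ with time-dependent orthogonality conditions, and \cite{Na,GNT} in taking weak limits of solutions with data at large times. Lemma \ref{almost} rests on the weak convergence of $e^{-it\Delta}\psi(t)$, as in \cite{Tao}. Products of resolvents as in Lemma \ref{linear} appear in \cite{SW}. The manifold of Section \ref{S4} is a refined profile in the sense of \cite{CM2}. Unstable modes are fixed by a topological argument, as in \cite{CMM}, and the remaining directions in Theorem \ref{T3}(i) are controlled by the energy, as in \cite{NS}.

\section{Notation and preliminary estimates}

\begin{itemize}
\item[(1)] We write $(f,g)=\int\bar fg$, $\wei{f,g}=\Re(f,g)$, and $\norm{\cdot}_p$ for the $L^p$ norm. The spaces $L^2_k$ and $H^j_k$ carry the weight $\wei x^k$, and $\norm f\loc=\norm f_{L^2_{-4}}$. Note that $L^2_4\subset L^{6/5}$ and $L^6\subset L^2_{-4}$. {\it Even} and {\it odd} refer to $x\mapsto-x$. Let $\Omega=x\times\nabla$, and let $\Sigma$ be the algebra of functions $f$ with $\Omega^\beta f\in H^2_k$ for all multi-indices $\beta$ and all $k$.

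\item[(2)] $P_0,P_1,P_c$ are the spectral projections of $H_0$ for $e_0$, $e_1$ and $[0,\infty)$, and $R(z)=(H_0-z)^{-1}$. For $z>0$, $R(z)$ means $R(z+i0)$.

\item[(3)] The constants $C_0$, and those in $O(\ep^j)$, are independent of $\ep$. Other constants may depend on $\ep$, on $\eta_+$, and on the parameters $s,N$ below. We write $\vartheta(t)$ for decreasing functions that tend to $0$ and depend only on these data.

\item[(4)] By symmetry we take $Q=Q_E$ or $\wt Q_E$, and set $\cO=GQ$. From now on $\psi$ stands for $e^{iEt}\psi$. With $H=H_0-E$, equation \eqref{NLS} becomes
\[
 \dot\psi=\cF(\psi):=-iS'(\psi),\qquad S(f)=\tfrac12\wei{Hf,f}+\tfrac\la4\norm f_4^4 .
\]
The free wave becomes $u(t)=e^{iEt}e^{it\Delta}\eta_+$. The linearization at $q$ is
\[
 \cL_q=-iL_q,\qquad L_q=H+W_q,\qquad W_qf=\la(2|q|^2f+q^2\bar f).
\]
We omit the subscript when $q=Q$.
\end{itemize}

We use four known linear facts.
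\begin{itemize}
\item[(L1)] \cite{GS,KT} If $i\dot y=Hy+F$ on $[t_0,t_*]$, then
$\norm{P_cy}_{L^\infty L^2\cap L^2L^6}\le C_0(\norm{y(t_*)}_2+\norm F_{L^2L^{6/5}})$. The same holds for the free equation, without $P_c$.
\item[(L2)] \cite{JK} As a function with values in the operators $L^2_4\to L^2_{-4}$, $R(z)P_c$ extends to a bounded continuous function on each of the closed half-planes $\pm\Im z\ge0$. The extension is $C^1$ away from $z=0$.
\item[(L3)] \cite[Theorem 3.2]{Ag} Let $z>0$, $k\ge2$ and $f\in L^2_k$, and suppose $\hat f=0$ on $\{|\xi|^2=z\}$. Then $\norm{(-\Delta-z-i0)^{-1}f}_{L^2_{k-2}}\le C_k\norm f_{L^2_k}$, locally uniformly in $z$.
\item[(L4)] For $z\notin[0,\infty)$ and $k\in\R$, $R(z)P_c:L^2_k\to H^2_k$ is bounded, locally uniformly in $z$.
\end{itemize}
Since $H_0$ commutes with $\Omega$, (L4) and induction on the number of angular derivatives give $Q\in\Sigma$. In the same way, if $f\in L^2$ and $(\cL-\mu)f\in\Sigma$ with $|\mu|\le|e_1|/2$ (after complexification), then $f\in\Sigma$. From $P_cQ=-\la R(E)P_c|Q|^2Q$ we get $Q=\ep v_*+O(\ep^2)$ in each $H^2_k$. In particular,
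\begin{equation}\label{Wsmall}
 \norm{W_qf}_{L^2_4}\le C_0\ep^2\norm f\loc,\qquad q\in\cO .
\end{equation}

The decay of the radiation enters only through
\[
 m(t)=\norm{u(t)}\loc+\norm{u(t)}_3\norm{u(t)}_6,\qquad\qquad (D_s):\quad\int_1^\infty t^{2s}m(t)^2\,dt<\infty .
\]

\begin{lemma}[Free waves]\label{free}
Let $\eta_+\in H^1$. Then $\norm{u(t)}_p\to0$ for $2<p\le6$, $m(t)\to0$, and $(D_0)$ holds. If $|x|^\sigma\eta_+\in L^2$ with $0<\sigma\le1/2$, then $(D_s)$ holds with $s=\sigma/(2-2\sigma)$. If $\eta_+\in L^p$ with $1\le p<6/5$, then $(D_{1/2})$ holds, and $m(t)\les t^{-3/2}$ when $p=1$.
\end{lemma}

\begin{proof}
The first and last statements follow from the dispersive estimate, density and (L1). For the second, let $f$ be a Schwartz function, and let $f_0(\rho)$ be its mean over the sphere of radius $\rho$. The explicit kernel gives
\[
 |(e^{it\Delta}f)(0)|=Ct^{-3/2}\Big|\int_0^\infty e^{iy/4t}\sqrt y\,f_0(\sqrt y)\,dy\Big| .
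\]
By Plancherel's theorem in the variable $1/4t$,
\[
 \int_0^\infty t\,|(e^{it\Delta}f)(0)|^2dt\le C\int_0^\infty y|f_0(\sqrt y)|^2dy\le C\norm{|x|^{1/2}f}_2^2 .
\]
We translate this estimate to the point $x$, integrate against $\wei x^{-8}$, and interpolate with (L1). This gives $t^\sigma\norm{u}\loc\in L^2(1,\infty)$, and $s\le\sigma$.

Up to a dilation and a unimodular factor, $u(t)$ is the Fourier transform of $e^{i|y|^2/4t}\eta_+$. Sobolev's inequality therefore gives $\norm{u(t)}_p\les t^{-\sigma}$ for $1/p=1/2-\sigma/3$. Since $u$ is bounded in $L^6$, H\"older's inequality gives $\norm{u(t)}_3\les t^{-s}$. Finally, $\norm u_6\in L^2_t$.
\end{proof}

\begin{remark}\label{GPdata}\rm
The proof of \eqref{conv} uses only $(D_{1/2})$. A radiation field $\zeta=e^{t\cL}\eta_\infty$ of \cite{GP} is bounded in $H^2$ and is $O(t^{-3/2})$ in $L^\infty$ \cite[Section 4.3]{GP}. Hence $(V+W)\zeta=O(t^{-3/2})$ in $L^1\cap L^2$. Duhamel's formula from $t=\infty$ gives a free wave $u$ with $\zeta-u\to0$ in $H^1$, $\norm u\loc\les t^{-3/2}$ and $\norm u_3\les t^{-1/2}$. So $(D_{1/2})$ holds.
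\end{remark}

\begin{lemma}[Almost conservation]\label{almost}
Let $\eta_+\in H^1$, and let $\psi$ be a solution on $[t,t_*]$, $t\ge1$, with $\norm\psi_{H^1}\le B$. Then $w=\psi-u$ satisfies
\[
 |S(w(t))-S(w(t_*))|+|M(w(t))-M(w(t_*))|\le\vartheta(t),
\]
where $\vartheta$ may depend on $B$, but not on $\psi$ or $t_*$.
\end{lemma}

\begin{proof}
Let $U(\tau)=e^{i\tau(\Delta+E)}$. Since $V\psi$ and $|\psi|^2\psi$ are bounded in $L^1$, for Schwartz $f$ we have
\[
 \Big|\frac d{d\tau}(U(\tau)f,\psi)\Big|=|(U(\tau)f,V\psi+\la|\psi|^2\psi)|\le C_B\,\tau^{-3/2}\norm f_1 .
\]
Apply this to $f$ and to $\Delta f$. The oscillations of $(u,\psi)$ and $(\nabla u,\nabla\psi)$ on $[t,t_*]$ are then at most $2B\norm{\eta_+-f}_{H^1}+C_{B,f}t^{-1/2}$. The infimum of this over $f$ tends to $0$ as $t\to\infty$.

Now expand $\norm{\psi-u}_2^2$ and $\norm{\nabla(\psi-u)}_2^2$. The quantities $M(\psi)$, $S(\psi)$, $\norm u_2$ and $\norm{\nabla u}_2$ are conserved. The potential and quartic terms of $S(w)$ and $S(\psi)$ differ by $O(\norm u_4)$, which tends to $0$.
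\end{proof}

\section{Spectral Analysis of the Linearized Operator}

Since $Q$ is odd, $\cL$ preserves parity. We treat the two parities separately.

\subsection{Odd functions}

Let $\bT$ be the tangent space of $\cO$ at $Q$, and let $K\subset G$ be the stabilizer of $Q$. Fix a $K$-invariant complement $\mathfrak p$ of the Lie algebra of $K$ in that of $G$. Then $\theta\mapsto\theta Q$ is an isomorphism from $\mathfrak p$ onto $\bT$.

\begin{lemma}[Slow modes]\label{odd}
There is a real-linear projection $\Pi$, commuting with $\cL$ and $K$, onto a six-dimensional real space $X\subset\Sigma$ of odd functions, with the following properties.
\begin{itemize}
\item[\textup{(i)}] $\ker\Pi=\{f:\wei{iv,f}=0\text{ for all }v\in X\}$ and $\norm{(\Pi-P_1)f}_{H^2_4}\le C_0\ep^2\norm f\loc$. The spectrum of $\cL$ lies in $\{|\mu|\le C_0\ep^2\}$ on $X$, and in $\{|\mu|>|e_1|/2\}$ on the odd part of $\ker\Pi$.
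\item[\textup{(ii)}] $\bT\subset X$ and $\dim\bT=3$. Let $Y$ be the orthogonal complement of $\bT$ in $X$, with norm $|a|=\norm a_2$. For $a\in Y$ write $\cL a=\Theta_1(a)Q+\cM a$, with $\Theta_1(a)\in\mathfrak p$ and $\cM a\in Y$. If $Q=Q_E$, then $\cM=0$ and $\Theta_1$ is bijective.
\item[\textup{(iii)}] There is a $G$-invariant polynomial $J$ on $\Sigma$ with $DJ(f)\cF(f)=0$, $J(Q)=0$ and $DJ(Q)=0$, whose Hessian at $Q$ is positive definite on $Y$.
\item[\textup{(iv)}] If $Q$ is of minimal type, then $\wei{La,a}+C\wei{Q,a}^2$ is positive definite on $Y$ for some $C$.
\end{itemize}
\end{lemma}

\begin{proof}
Complexify the real Hilbert space of odd functions. There $-iH$ is skew-adjoint, and its spectrum consists of $\pm i[|E|,\infty)$ and of $\pm i\ep^2$, the latter with total multiplicity six. Let $\Pi$ be the Riesz projection of $\cL$ for the circle $|\mu|=|e_1|/2$, extended by zero to even functions. The Neumann series, with (L4) and \eqref{Wsmall}, gives the estimates in (i). The description of $\ker\Pi$ follows from $\wei{i\cL f,g}=-\wei{if,\cL g}$, since the circle is invariant under $\mu\mapsto-\mu$. Also $\bT\subset X$, because $\cL\bT=0$.

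We have $\int|z\cdot\phi|^4=I(2|z|^4+|z\cdot z|^2)$ for $z\in\C^3$. So for $v\in X$ with $P_1v=w\cdot\phi$,
\[
 \wei{Lv,v}=\la\ep^2B(w)+O(\ep^3)|w|^2,
\]
where $B$ is the Hessian of $-\frac12|z|^2+\frac I4(2|z|^4+|z\cdot z|^2)$ at the point corresponding to $v_*$. With $w_\pm=(w_1\mp iw_2)/\sqrt2$,
\[
 B=2(\Re w_1)^2-\tfrac23(\Im w_2)^2-\tfrac23(\Im w_3)^2\ \text{ for }Q_E,\qquad
 B=2(\Re w_+)^2+|w_-|^2\ \text{ for }\wt Q_E .
\]
In both cases $\ker B$ is three-dimensional and is spanned by $iv_*$ and the $\Omega_jv_*$, so it equals $P_1\bT$. Hence $\dim\bT=3$, and the form of $L$ is non-degenerate on $Y$. Statement (iv) follows, since for $Q_E$ we have $\wei{Q,a}=\ep(3I)^{-1/2}\Re w_1+O(\ep^2)|w|$. For $\wt Q_E$ we get (iii) with $J=\la(S-S(Q))$.

Let $Q=Q_E$. This function is real and $\int Q\,\Omega_jQ=0$. So the symplectic form $\wei{i\cdot,\cdot}$ vanishes on $\bT$, which is therefore Lagrangian in $X$. For $v\in\bT$ we have $\wei{iv,\cL a}=-\wei{i\cL v,a}=0$, and so $\cL a\in\bT$. Thus $\cM=0$, and $\Theta_1$ is bijective by non-degeneracy. Finally, set
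\[
 J(f)=(M(f)-M(Q))^2+\sum_j\wei{i\Omega_jf,f}^2 .
\]
This is conserved, because mass and angular momentum are. Its Hessian is a sum of squares of $\wei{iv,a}$, with $v$ running through a spanning set of $\bT$. These all vanish only if $a\in\bT$.
\end{proof}

For $q=gQ$ we put $\Pi_q=g\Pi g^{-1}$.

\subsection{Even functions}

The next lemma is what allows us to dispense with the Fermi Golden Rule. When $e_0<2e_1$, the ground state mode either leaves the imaginary axis or survives as an embedded eigenvalue with a localized eigenfunction.

\begin{lemma}[The ground state mode]\label{even}
There is $\omega=e_1-e_0+O(\ep^2)$ with $\gamma:=\Im\omega\ge0$, and for $q\in\cO$ there are even functions $\alpha_q,\beta_q\in\bigcap_kH^2_k$, of class $C^1$ in $q$ with values in each $H^1_k$, such that
\[
 b_q(f):=\int(\alpha_qf-\beta_q\bar f)\qquad\text{satisfies}\qquad b_q(\cL_qf)=i\omega\,b_q(f).
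\]
Moreover $(\phi_0,\alpha_q)=1$ and $\beta_q=R(E+\omega)f_q$, where
\[
 \norm{\alpha_q-\phi_0}_{L^2_4}+\norm{\beta_q}\loc+\norm{f_q}_{L^2_4}\le C_0\ep^2 .
\]
If $\gamma=0$, then also $\norm{\beta_q}_{L^2_4}\le C_0\ep^2$. Under A4, $\gamma>0$.
\end{lemma}

\begin{proof}
The identity for $b_q$ is equivalent to
\[
 (H+\omega)\alpha=g:=-\la(2|q|^2\alpha+\bar q^2\beta),\qquad (H-\omega)\beta=f:=-\la(2|q|^2\beta+q^2\alpha).
\]
Let $\mathbf D=\{\Im\omega\ge0,\ |\omega-e_1+e_0|\le\rho_0\}$, with $\rho_0$ small and independent of $\ep$. For $\omega\in\mathbf D$, the point $E-\omega$ is near $e_0$, and $E+\omega$ is near $2e_1-e_0\notin\{0,e_0\}$. By (L2) and (L4), the system
\[
 \alpha=\phi_0+R(E-\omega)P_c\,g,\qquad\beta=R(E+\omega)f
\]
has a unique even solution in $L^2_{-4}\times L^2_{-4}$, given by a Neumann series. It is $C^1$ in $\omega$ and obeys the first displayed bound. It remains to solve
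\[
 \omega=\Lambda(\omega):=E-e_0+(\phi_0,g).
\]
On $\mathbf D$ we have $\Lambda=e_1-e_0+O(\ep^2)$ and $\Lambda'=O(\ep^2)$.

The quantity $(\alpha,g)+(\beta,f)$ is real, by the definitions of $g$ and $f$. For real $\omega$, so is $(R(E-\omega)P_cg,g)$. Hence
\begin{equation}\label{sign}
 \Im\Lambda(\omega)=\Im(f,R(E+\omega)f)\ge0\qquad\text{for real }\omega\in\mathbf D .
\end{equation}
Compose $\Lambda$ with the nearest-point projection onto the closed upper half-plane. The result is a contraction of $\mathbf D$; let $\omega$ be its fixed point. If $\Im\omega>0$, then $\Lambda(\omega)=\omega$. If $\omega$ is real, then $\Im\Lambda(\omega)\le0$, and \eqref{sign} again gives $\Lambda(\omega)=\omega$.

By (L4), $\alpha$ lies in every $H^2_k$. So does $\beta$ if $E+\omega\notin[0,\infty)$, with a uniform bound if $E+\omega<0$. Suppose $z=E+\omega>0$. Then $\beta=(-\Delta-z-i0)^{-1}(f-V\beta)$, and $\Im(f-V\beta,\beta)=0$ by \eqref{sign}. So the Fourier transform of $f-V\beta$ vanishes on $\{|\xi|^2=z\}$. Since $\norm{f-V\beta}_{L^2_6}\le C_0\ep^2$, (L3) gives $\norm\beta_{L^2_4}\le C_0\ep^2$. Iterating, $\beta$ lies in every $L^2_k$, and hence in every $H^2_k$.

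We have $f=-\la\ep^2\phi_0v_*^2+O(\ep^3)$ when $q=Q$. Under A4 the inequality in \eqref{sign} is then strict for real $\omega=e_1-e_0+O(\ep^2)$, so $\gamma>0$.

By uniqueness, rotating $q$ rotates $\alpha$ and $\beta$, and multiplying $q$ by $e^{i\theta}$ multiplies $\beta$ by $e^{2i\theta}$. So $\omega$ is independent of $q$, and the dependence on $q$ is $C^1$.
\end{proof}

Since $\bar q\in\cO$, we may also define $c_q(f)=\overline{b_{\bar q}(\bar f)}$. It satisfies $c_q(\cL_qf)=i\bar\omega\,c_q(f)$.

\subsection{Dispersive and energy estimates}

\begin{lemma}[Dispersive estimate]\label{linear}
Let $q:[t_0,t_*]\to\cO$ be continuous, and let $y\in CL^2\cap L^2L^6$ solve $i\dot y=L_qy+F$ on this interval. Then
\[
 \norm y_{L^2L^6}+\norm{P_cy}_{L^\infty L^2}\le C\big(\norm{y(t_*)}_2+\norm F_{L^2L^{6/5}}+\norm{\Pi_qy}_{L^2L^2}+\norm{b_q(y)}_{L^2}\big),
\]
where $C$ is independent of $q$ and of the interval. For odd $y$, it is also independent of $\ep$.
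\end{lemma}

\begin{proof}
Write $P_cy=y_1+y_2$, with $y_1(t)=i\int_t^{t_*}e^{-i(t-\tau)H}P_cW_qy\,d\tau$. By (L1) and \eqref{Wsmall}, in the norm of $L^\infty L^2\cap L^2L^6$,
\[
 \norm{y_1}\le C_0\ep^2\norm y_{L^2L^6},\qquad\norm{y_2}\le C_0\big(\norm{y(t_*)}_2+\norm F_{L^2L^{6/5}}\big).
\]
Also $\norm{P_1y}_2\le\norm{\Pi_qy}_2+C_0\ep^2\norm y_6$. This settles the odd case. In general, Lemma \ref{even} gives
\[
 |(\phi_0,y)|\le|b_q(y)|+C_0\ep^2\norm y_6+C\norm{y_2}_6+|(y_1,\beta_q)| .
\]
It therefore suffices to show $\norm{(y_1,\beta_q)}_{L^2}\le C_0\ep^2\norm y_{L^2L^6}$. This is immediate if $\gamma=0$.

Let $\gamma>0$ and $z=E+\omega$. Then $|(y_1,\beta_q)|\le C_0\ep^2\norm{R(\bar z)y_1}\loc$. Extend $W_qy$ by zero outside $[t_0,t_*]$, and let $\nu>0$. The map from $e^{\nu t}W_qy$ to $e^{\nu t}R(\bar z)y_1$ is a Fourier multiplier in $t$. Its symbol is
\[
 -R(\bar z)R(z')P_c=-\frac{R(\bar z)-R(z')}{\bar z-z'}P_c,\qquad\Im z'=-\nu .
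\]
Both $\bar z$ and $z'$ lie in the lower half-plane, and $|z|\ge|2e_1-e_0|/2$. By (L2), the symbol is bounded from $L^2_4$ to $L^2_{-4}$, uniformly in $z'$ and $\ep$. Plancherel's theorem and the limit $\nu\to0$ give $\norm{R(\bar z)y_1}_{L^2L^2_{-4}}\le C_0\norm{W_qy}_{L^2L^2_4}$, which is enough.
\end{proof}

\begin{lemma}[Coercivity]\label{coer}
Let $Q$ be of minimal type and $\gamma>0$. There is $C$ such that for $a\in Y$ and $r\in H^1$,
\[
 C^{-1}(|a|^2+\norm r_{H^1}^2)\le\wei{L(a+r),a+r}+C\big(\wei{Q,a}^2+\norm{\Pi r}_2^2+|b_Q(r)|^2+|c_Q(r)|^2\big).
\]
For odd $r$, the hypothesis $\gamma>0$ is not needed.
\end{lemma}

\begin{proof}
The space $X$, the odd part of $\ker\Pi$, and the even functions are mutually orthogonal for the form of $L$. On $X$ we use Lemma \ref{odd}(iv), and Young's inequality for the terms containing $\Pi r$. On the odd part of $\ker\Pi$ we have $\norm{P_1f}_2\le C_0\ep^2\norm f_2$, so $L$ is coercive there.

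On even functions, the form is an equivalent $H^1$ norm squared plus a weakly continuous form. It therefore suffices to prove that it is positive on non-zero even $f\in\ker b_Q\cap\ker c_Q$. It is positive on even functions with $P_0f=0$. So any real space of even functions on which it is non-positive has dimension at most two.

For $\mu\in\C$ define $y_\mu$ by $\wei{iy_\mu,f}=\Re(\mu\,b_Q(f))$. These even functions form a real plane $Y_b$, and $\cL y_\mu=y_{-i\omega\mu}$. Thus $e^{t\cL}\to0$ on $Y_b$ as $t\to-\infty$. The form is conserved by $e^{t\cL}$, so it vanishes on $Y_b$. Since $LY_b=iY_b$, the space $\ker b_Q$ is orthogonal to $Y_b$ for the form. In the same way $c_Q$ yields a plane $Y_c$, on which $e^{t\cL}\to0$ as $t\to+\infty$. In particular $Y_b\cap Y_c=\{0\}$.

Let $f\in\ker b_Q\cap\ker c_Q$ be even with $\wei{Lf,f}\le0$. The form is non-positive on $Y_b+\R f$, so $f\in Y_b$. Likewise $f\in Y_c$, and hence $f=0$.
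\end{proof}

\section{An Approximately Invariant Manifold}\label{S4}

Fix an integer $N\ge2$. If $Q=\wt Q_E$, assume that $N\ep^2$ is small.

\begin{lemma}\label{manifold}
There is a $K$-equivariant polynomial $h:Y\to\Sigma$ with odd values, with $h=O(|a|^2)$ and with $h=0$ if $N=2$, such that
\[
 \cN=\{p=g(Q+a+h(a)):g\in G,\ a\in Y\text{ small}\}
\]
is a smooth six-dimensional manifold with the following property. There is a smooth tangent vector field $\bX=O(|a|)$ on $\cN$ such that $e=\cF-\bX$ satisfies $e=O(|a|^N)$ and $De=O(|a|^{N-1})$ in every $H^2_k$. If $N=2$ and $Q=Q_E$, then $\bX(p)=g\,\Theta_1(a)(Q+a)$.
\end{lemma}

\begin{proof}
Put $\Phi(a)=Q+a+h(a)$. We seek polynomials $h$, $\Theta$, $\mathbf a$ of degree less than $N$, with values in $\ker\Pi$, $\mathfrak p$, $Y$ respectively, such that
\[
 \cF(\Phi(a))=\Theta(a)\Phi(a)+D\Phi(a)\mathbf a(a)+O(|a|^N).
\]
The linear parts of $\Theta$ and $\mathbf a$ are $\Theta_1$ and $\cM$. In degree $j\ge2$ the equation reads
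\[
 \cL h_j(a)-Dh_j(a)\cM a-\Theta_j(a)Q-\mathbf a_j(a)=F_j(a),
\]
where $F_j$ is determined by the lower degrees and has odd coefficients in $\Sigma$. Applying $\Pi$ determines $\Theta_j$ and $\mathbf a_j$.

Now apply $1-\Pi$, and use complex coordinates in which $\cM$ is triangular. We obtain a triangular system for the coefficients of $h_j$, whose diagonal entries are $\cL-\mu$ with $\mu$ a sum of $j$ eigenvalues of $\cM$. By Lemma \ref{odd}, $|\mu|\le|e_1|/2$. So there is a unique odd solution in $\ker\Pi$, and it lies in $\Sigma$. Uniqueness gives reality and $K$-equivariance.

The map $(g,a)\mapsto g\Phi(a)$ descends to $G\times_KY$. It embeds the zero section as $\cO$, and its differential at $(1,0)$ is an isomorphism onto $X$. So it is an embedding near the zero section. We set $\bX(g\Phi(a))=g(\Theta(a)\Phi(a)+D\Phi(a)\mathbf a(a))$. Then $e(\Phi(a))$ is a polynomial with coefficients in $\Sigma$ that vanishes to order $N$.
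\end{proof}

For $p=g\Phi(a)\in\cN$, the number $|a|$ and the point $q=gQ\in\cO$ are well defined. The form $\wei{i\cdot,\cdot}$ is non-degenerate on $T_q\cN=gX$. By the implicit function theorem, each $\psi$ near $\cO$ in $H^{-1}_{-4}$ has a decomposition
\begin{equation}\label{dec}
 \psi=p+\zeta,\qquad p\in\cN,\qquad\wei{iv,\zeta}=0\quad\text{for all }v\in T_p\cN .
\end{equation}
The point $p$ is locally unique, and is a smooth function of the odd part of $\psi$. Note that $u(t)\to0$ in $H^{-1}_{-4}$, however large $\eta_+$ is. For a solution decomposed in this way, we set
\[
 r=\zeta-u,\qquad d=|a|+\norm r_{H^1},\qquad n=m+\norm r_6,\qquad b=b_q(\zeta),\qquad c=c_q(\zeta).
\]

\begin{lemma}[Modulation estimates]\label{mod}
If $\delta$ is small and $d,m\le\delta$ on $[t_0,t_*]$, then on this interval
\begin{align}
 \norm{\dot p-\cF(p)}_{H^2_k}&\les_k|a|^N+n^2,\qquad\norm{\dot p}_{H^2_k}\les_k|a|+n^2,\label{m1}\\
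 |a(t)|&\les|a(t_*)|+\int_t^{t_*}(|a|^N+n^2),\label{m2}\\
 |\dot b-i\omega b|+|\dot c-i\bar\omega c|&\les(|a|+n)\,n,\label{m3}\\
 \norm n_{L^2(t,t_*)}+\norm{P_cr(t)}_2&\les\norm{r(t_*)}_2+\big\Vert m+|a|^N+|b|\big\Vert_{L^2(t,t_*)},\label{m4}\\
 \norm r_2&\les\norm{P_cr}_2+|b|+m .\label{m5}
\end{align}
\end{lemma}

\begin{proof}
The equation for $\zeta$ is
\begin{equation}\label{zeta}
 i\dot\zeta=L_p\zeta+\cR+i(\cF(p)-\dot p),\qquad\cR=\la(2p|\zeta|^2+\bar p\zeta^2+|\zeta|^2\zeta).
\end{equation}
Since $\int\wei x^{-4}|u|^3\le\norm u\loc\norm u_3\norm u_6\le m^2$, we have
\begin{equation}\label{Rest}
 |(v,\cR)|\les n^2\norm v_{H^2_4},\qquad\norm\cR_{6/5}\les m+\delta\norm r_6 .
\end{equation}

Let $v$ be a smooth local tangent vector field on $\cN$. We differentiate $\wei{iv(p),\zeta}=0$ and use $\wei{iv,\cL_p\zeta}=-\wei{i\cL_pv,\zeta}$ and $\cL_pv=D\bX[v]+De[v]$. The Lie bracket $Dv[\bX]-D\bX[v]$ is tangent to $\cN$, so it drops out by \eqref{dec}. What remains is
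\[
 \wei{iv,\dot p-\bX}-\wei{iDv[\dot p-\bX],\zeta}=O(|a|^N+|a|^{N-1}n+n^2).
\]
As $\dot p-\bX$ is tangent and $\norm\zeta\loc\les\delta$, this gives \eqref{m1}.

By Lemma \ref{odd}(iii), $J(p)\sim|a|^2$ and
\[
 \Big|\frac d{dt}J(p)\Big|=|DJ(p)(\dot p-\cF(p))|\les|a|(|a|^N+n^2).
\]
This gives \eqref{m2}.

For \eqref{m3}, use \eqref{zeta} and Lemma \ref{even}. The functionals $b_q$ and $c_q$ vanish on the odd function $\cF(p)-\dot p$. The terms coming from $\dot q$, $W_p-W_q$ and $\cR$ are $O((|a|+n)n)$.

Next, $r$ solves
\begin{equation}\label{req}
 i\dot r=L_qr+F,\qquad F=(V+W_p)u+(W_p-W_q)r+\cR+i(\cF(p)-\dot p).
\end{equation}
By \eqref{m1} and \eqref{Rest}, $\norm F_{6/5}\les m+|a|^N+\delta\norm r_6$. Since $T_p\cN$ is within $O(|a|)$ of $gX$,
\begin{equation}\label{Pir}
 \norm{\Pi_q\zeta}_2\les|a|\norm\zeta\loc,\qquad\norm{\Pi_qr}_2\les m+|a|\norm r\loc,\qquad|b_q(r)|\les|b|+m .
\end{equation}
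Lemma \ref{linear} now gives \eqref{m4}. Finally,
\[
 \norm{P_1r}_2+|(\phi_0,r)|\le\norm{\Pi_qr}_2+|b_q(r)|+C_0\ep^2\norm r_2+C\norm{P_cr}_2,
\]
and with \eqref{Pir} this gives \eqref{m5}.
\end{proof}

\section{Proof of Theorems \ref{T1} and \ref{T3}}

By Lemmas \ref{free} and \ref{even}, we may assume $(D_s)$ and work in one of three cases:
\begin{itemize}
\item[(I)] $s=1/2$, $N=2$, and $\gamma\ge0$, for Theorem \ref{T1};
\item[(II)] $0<s\le1/2$, $2s(N-1)\ge1$, and $\gamma>0$, for Theorem \ref{T3}(ii);
\item[(III)] $s=0$, $N=2$, $\gamma>0$, and $Q$ of minimal type, for Theorem \ref{T3}(i).
\end{itemize}
By $(D_s)$, there are times $T_k\to\infty$ with $T_k^{s+1/2}m(T_k)\to0$. For $t_*=T_k$ and $\mu\in\C$, let $\psi^\mu$ be the solution with
\[
 \psi^\mu(t_*)=Q+u(t_*)+\mu\phi_0 .
\]
Since $\phi_0$ is even, $p(t_*)$ does not depend on $\mu$. The value $b(t_*)=\mu-\bar\mu(\phi_0,\beta_q)+b_q(u(t_*))$ is an invertible real-affine function of $\mu$. Hence
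\begin{equation}\label{final}
 \norm{p(t_*)-Q}_{H^2}+|a(t_*)|\les m(t_*),\qquad|\mu|+\norm{r(t_*)}_{H^2}\les|b(t_*)|+m(t_*).
\end{equation}
If $\gamma=0$, we always choose $\mu$ so that $b(t_*)=0$.

\subsection{The a priori estimate}

On $[t_0,t_*]$ we use the quantities
\[
 [f]=\norm{t^sf}_{L^2(t_0,t_*)},\qquad A=\sup t^{2s}|a|+\int_{t_0}^{t_*}t^{2s-1}|a|\,dt .
\]
Let $Z(t_0)=\sup d+A+[n]$ in cases (I) and (II), and $Z(t_0)=\sup d$ in case (III).

\begin{proposition}\label{apriori}
Let $\delta$ be small and $t_0$ large. If $\psi^\mu$ has the decomposition \eqref{dec} on $[t_0,t_*]$ and $Z(t_0)\le\delta$, then
\[
 Z(t_0)\le\vartheta(t_0)+Ct_0^s|b(t_0)| .
\]
The last term is absent if $\gamma=0$. Neither $\vartheta$ nor $C$ depends on $k$ or $\mu$.
\end{proposition}

\begin{proof}
Let $w=\psi^\mu-u=p+r$. Since $w(t_*)=Q+\mu\phi_0$, Lemma \ref{almost} gives
\begin{equation}\label{SM}
 |S(w)-S(Q)|+|M(w)-M(Q)|\les\vartheta(t_0)+|\mu|^2\qquad\text{on }[t_0,t_*].
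\end{equation}

{\it Cases (I) and (II).} Because $2s(N-1)\ge1$, we have $t|a|^{N-1}\le A^{N-1}$. Hence $\int t^{2s}|a|^N\le A^N$ and $[|a|^N]\le A^N$. By \eqref{m2}, \eqref{final} and Fubini's theorem, $A\les t_*^{2s}m(t_*)+A^N+[n]^2$. Thus
\begin{equation}\label{Aest}
 A\les t_*^{2s}m(t_*)+[n]^2 .
\end{equation}
We square \eqref{m4}, integrate it against $d(t^{2s})$, and add $t_0^{2s}$ times its value at $t_0$. This gives the bound for $[n]$ in
\[
 [n]+\sup t^s\norm{P_cr}_2\les t_*^s(|b(t_*)|+m(t_*))+[m]+A^N+[b],
\]
and the supremum is bounded directly by \eqref{m4}.

If $\gamma>0$, we integrate \eqref{m3} forward from $t_0$. Since $(t/\tau)^s\les e^{\gamma(t-\tau)/2}$ for $t\ge\tau\ge1$,
\[
 [b]+\sup t^s|b|\les t_0^s|b(t_0)|+\delta[n].
\]
If $\gamma=0$, then $s=1/2$ and $[a]\le A$. We integrate \eqref{m3} backward from $t_*$, and Minkowski's inequality gives
\[
 [b]+\sup t^{1/2}|b|\les\int_{t_0}^{t_*}t(|a|+n)n\,dt\le(A+[n])[n]\le\delta[n].
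\]
In both cases we absorb the terms containing $\delta$ and obtain
\begin{equation}\label{kappa}
 A+[n]+\sup t^s(|b|+\norm{P_cr}_2)\les\kappa:=[m]+t_*^{s+1/2}m(t_*)+t_0^s|b(t_0)|,
\end{equation}
with the last term absent if $\gamma=0$. By \eqref{m5} and \eqref{final}, $\sup\norm r_2+|\mu|\les\kappa+\vartheta(t_0)$. Finally,
\[
 S(p+r)-S(Q)=\tfrac12\norm{\nabla r}_2^2+O\big(|a|^2+\norm r_2^2+\norm r_{H^1}^3\big).
\]
So \eqref{SM} gives $\sup\norm r_{H^1}\les\kappa+\vartheta(t_0)$.

{\it Case (III).} Let $D=\sup(d+m)$. Integrate \eqref{m3} forward for $b$ and backward for $c$. With \eqref{final} this gives
\[
 \sup|b|+|\mu|+\sup|c|\les|b(t_0)|+m(t_*)+D^2 .
\]
Fix $t$, and apply $g(t)^{-1}$, so that $w=Q+a+r$. We have $iQ\in X$, so $|\wei{Q,r}|\les\norm{\Pi r}_2\les m+d^2$ by \eqref{Pir}. Therefore
\[
 S(w)-S(Q)=\tfrac12\wei{L(a+r),a+r}+O(d^3),\qquad M(w)-M(Q)=2\wei{Q,a}+O(m+d^2).
\]
Lemma \ref{coer} and \eqref{SM} give $D^2\les\vartheta(t_0)+|b(t_0)|^2+D^3$. Since $D\le2\delta$, the proposition follows.
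\end{proof}

\subsection{Choice of the final data}

Fix $T$ so large that Proposition \ref{apriori} applies for $t_0\ge T$, with $\vartheta(T)\le\delta/2$. We claim that for each large $k$ there is $\mu$ such that $\psi^\mu$ exists on $[T,T_k]$ with $Z(T)\le\delta$. If $\gamma=0$, this follows from the proposition by a continuity argument.

Let $\gamma>0$. Let $U$ be the set of $(t_0,\mu)\in[T,t_*]\times\C$ such that $\psi^\mu$ exists on $[t_0,t_*]$, has the decomposition \eqref{dec} there, and satisfies $Z(t_0)<\delta$. By local well-posedness, $U$ is relatively open, and $\Psi(t_0,\mu)=b(t_0)$ is continuous on $U$. Also $U$ is bounded, since $|\mu|\les\delta$.

At a zero of $\Psi$, the proposition gives $Z(t_0)\le\delta/2$. The corresponding solutions are uniformly bounded in $H^1$. So they extend by a fixed time beyond $t_0$, and they converge in $CH^1$ when $\mu$ converges. It follows that $\Psi^{-1}(0)$ is a compact subset of $U$.

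By homotopy invariance, the Brouwer degree of $\Psi(t_0,\cdot)$ on the slice of $U$ at $t_0$ does not depend on $t_0$. At $t_0=t_*$ the map is affine and invertible. Its zero is $O(m(t_*))$, and lies in the slice for large $k$ by \eqref{final}. So the degree is non-zero, and the slice at $t_0=T$ is not empty. This proves the claim. We denote the resulting solution by $\psi_k$, and its size by $Z_k$.

\subsection{Passage to the limit}

We show that
\begin{equation}\label{unif}
 Z_*:=\limsup_{t\to\infty}\ \sup_{k:\,T_k\ge t}Z_k(t)=0 .
\end{equation}
If $\gamma=0$, this is Proposition \ref{apriori}. If $\gamma>0$, then for $t\ge2T$, \eqref{m3} gives
\begin{equation}\label{bt}
 |b(t)|\les e^{-\gamma t/2}+\int_{t/2}^te^{-\gamma(t-\tau)}(|a|+n)n\,d\tau .
\end{equation}
Hence $t^s|b(t)|\les\vartheta(t)+Z_k(t/2)^2$. The proposition, applied on $[t,T_k]$, gives $Z_*\le CZ_*^2$. As $Z_*\le\delta$, we obtain \eqref{unif} for small $\delta$.

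We have $\norm{\psi_k(t)-u(t)-q_k(t)}_{H^1}\les Z_k(t)$. In case (I), \eqref{m1} and \eqref{final} also give
\begin{equation}\label{pQ}
 \norm{p_k(t)-Q}_{H^2}\les m(T_k)+\int_t^{T_k}(|a|+n^2)\les m(T_k)+A+[n]^2,
\end{equation}
where $A$ and $[n]$ are taken on $[t,T_k]$.

The $\psi_k$ are bounded in $L^\infty H^1\cap W^{1,\infty}H^{-1}$. So a subsequence converges weakly in $H^1$ at each $t\ge T$, and strongly in $L^p$ on compact sets of space-time for $p<6$. The limit $\psi$ is a solution in $L^\infty H^1$, and by uniqueness it lies in $C([T,\infty);H^1)$ \cite[Chapters 3 and 4]{Caz}. By weak lower semicontinuity and the compactness of $\cO$, \eqref{unif} gives \eqref{orb}. In case (I), \eqref{unif} and \eqref{pQ} give \eqref{conv}.

If $\eta_+$ is odd, take $\mu=0$. Then $\psi^0$ is odd and $b=c=0$. So the proof of Proposition \ref{apriori} does not use $\gamma>0$, and a continuity argument replaces the degree argument. This completes the proof of Theorem \ref{T3}.

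\subsection{The rate of convergence}

Let $\eta_+\in W^{2,1}\cap H^2$. Then $m+\norm u_{W^{2,\infty}}\les t^{-3/2}$ and $\norm u_{W^{2,6}}\les t^{-1}$. We estimate $\psi_k$ for large $t$.

Since $[a]+[n]\le\delta$, \eqref{bt} gives $|b(t)|\les1/t$ when $\gamma>0$. So in all cases $\kappa\les t^{-1/2}$ on $[t,T_k]$. By \eqref{m5}, \eqref{Aest}, \eqref{kappa} and \eqref{pQ},
\[
 \norm{r(t)}_2+\norm n_{L^2(t,T_k)}\les t^{-1},\qquad\norm{p(t)-Q}_{H^2}\les t^{-1}+T_k^{-1/2}.
\]
In particular $\norm\zeta_3\les t^{-1/2}$. The inequality $\norm{\nabla\zeta}_4^2\les\norm\zeta_3\norm{\nabla^2\zeta}_6$ and the Leibniz rule give $\norm\cR_{W^{2,6/5}}\les t^{-1/2}\norm\zeta_{W^{2,6}}$. Since $|a|\le\delta/t$, the terms in \eqref{req} satisfy
\[
 \norm{W_qr+F}_{W^{2,6/5}}\le(C_0\ep^2+Ct^{-1/2})\norm r_{W^{2,6}}+C(t^{-3/2}+n^2).
\]

By persistence of regularity, $r\in CH^2\cap L^2W^{2,6}$ on $[t,T_k]$. We apply (L1) to $H_0r$, using $\norm r_{W^{2,j}}\le C_0(\norm{P_cH_0r}_j+\norm r_j)$ for $j=2,6$. The first term on the right above is absorbed, and $\norm{r(T_k)}_{H^2}\les1/T_k$ by \eqref{final}. Hence $\norm{r(t)}_{H^2}\les1/t$. Letting $k\to\infty$ completes the proof of Theorem \ref{T1}. \qed

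\section{Proof of Theorem \ref{T2}}

Let $\rho(t)=t^{-1/2}\log t$, $\tau_j=\exp(2^j)$ and $\rho_j=\rho(\tau_j)$. Let $(\mathbf n_j)$ be a dense sequence in the unit sphere, and set
\[
 \eta_+=\sum_{j\ge1}\rho_je^{-i\tau_j\Delta}\eta_j,\qquad\eta_j=(\mathbf n_j\cdot x)e^{-|x|^2}.
\]
Since $\norm{|x|^\sigma e^{-i\tau_j\Delta}\eta_j}_2\les\tau_j^\sigma$, the function $\eta_+$ has the stated regularity and decay.

Suppose that a solution satisfies \eqref{conv} for some element of the orbit of $Q_E$. Applying an element of $G$ rotates the $\mathbf n_j$ and multiplies $\eta_+$ by a phase, which affects nothing below. So we may take $Q=Q_E$.

Let $\chi_j=\lim_{t\to\infty}e^{itH_0}e^{it\Delta}\eta_j\in P_cL^2$; the limit exists by Cook's method. By symmetry, $e^{-itH_0}\chi_j=(\mathbf n_j\cdot x)f(t,|x|)$, where $f\not\equiv0$ is independent of $j$. Put
\[
 \xi_j=\rho_je^{iEt}e^{-i(t-\tau_j)H_0}\chi_j,\qquad\xi=\sum_j\xi_j,\qquad\tn{y}_t=\norm y_{L^2([t,\infty);L^6)} .
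\]
Then $\xi=P_c\xi$ is odd, $i\dot\xi=H\xi$, and $\norm{\xi-u}_2\to0$.

Let $u_j$ be the $j$-th term of $u$. Applying (L1) to $\xi_j-P_cu_j$, whose source term is $P_cVu_j$, gives $\tn{\xi_j}_t\le C_0\tn{u_j}_t$. The latter is at most $C_0\rho_j$, and at most $C_0\rho_j(t-\tau_j)^{-1/2}$ for $t>\tau_j$. Summing over the packets,
\begin{equation}\label{packets}
 \tn u_t+\tn\xi_t\le C_0\rho(t),\qquad\tn{\xi-\xi_j}_{\tau_j/4}=o(\rho_j).
\end{equation}

\subsection{Estimates for a convergent solution}

For large $t$ we use \eqref{dec} with $N=2$. Then $d\to0$, and $p=e^\theta(Q+a)$ with $\theta\in\mathfrak p$, $\theta\to0$. By Lemma \ref{manifold} and \eqref{m1},
\begin{equation}\label{theta}
 \dot\theta=\Theta_1(a)+o(1)|a|+O(n^2),\qquad\dot a=O(|a|^2+n^2).
\end{equation}
Since $\Theta_1$ is bijective,
\[
 \frac d{dt}\big(\theta\cdot\Theta_1(a)\big)\ge C^{-1}|a|^2-o(1)n^2 .
\]
We integrate this and use \eqref{m2}. As $t\to\infty$, uniformly in $t_*\ge t$, we get
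\[
 \int_t^{t_*}|a|^2\le o(1)\Big(|a(t_*)|+\int_t^{t_*}n^2\Big).
\]
As $\gamma>0$, \eqref{m3} gives $\norm b_{L^2(t,t_*)}\les|b(t)|+o(1)\norm n_{L^2(t,t_*)}$. We insert both bounds into \eqref{m4} and let $t_*\to\infty$. Then $\nu(t):=\norm n_{L^2(t,\infty)}$ is finite, and
\[
 \nu(t)\les\rho(t)+|b(t)|,\qquad\norm a_{L^2(t,\infty)}=o(\nu(t)).
\]
By \eqref{bt}, $|b(t)|\les e^{-\gamma t/2}+\nu(t/2)^2$. Since $\nu\to0$, the ratio $\nu/\rho$ at time $t$ is at most $C$ plus $o(1)$ times its value at time $t/2$. So this ratio is bounded. With \eqref{m2} we conclude that
\begin{equation}\label{sizes}
 \nu(t)+\tn\zeta_t\les\rho(t),\qquad\norm a_{L^2(t,\infty)}+\norm b_{L^2(t,\infty)}=o(\rho(t)),\qquad|a(t)|\les\rho(t)^2 .
\end{equation}

Now let $y=\zeta-\xi$, so that $\norm{y(t)}_2\to0$. By \eqref{zeta},
\[
 i\dot y=L_qy+W_q\xi+\wt F,\qquad\norm{\wt F}_{6/5}\le o(1)(\norm\zeta_6+|a|+n),
\]
because $\norm\zeta_3\to0$. Moreover $b_q(y)=b$, and $\norm{\Pi_qy}_2\le C_0\ep^2\norm\xi_6+o(1)\norm\zeta_6$ by \eqref{Pir} and Lemma \ref{odd}(i). Apply Lemma \ref{linear} to the odd and even parts of $y$ separately. The term $W_q\xi$ and the projection $\Pi_q$ concern only the odd part, for which the constant is uniform in $\ep$. Hence
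\begin{equation}\label{born}
 \tn{\zeta-\xi}_t\le C_0\ep^2\rho(t)+o(\rho(t)).
\end{equation}

\subsection{The torque}

Let $\ell=\frac12\wei{i\Omega_3p,p}$. Then $\ell\to0$, since $Q$ is real. The vector $\Omega_3p$ is tangent to $\cN$, and differentiating $\wei{i\Omega_3p,\zeta}=0$ gives
\[
 \dot\ell=\wei{i\Omega_3\dot p,\zeta}-\wei{\Omega_3p,S'(p+\zeta)} .
\]
By rotation invariance, $\wei{\Omega_3p,S'(p)}=0$ and $L_p\Omega_3p=\Omega_3S'(p)=O(|a|)$. Hence
\[
 \dot\ell=-\la\int Q\,\Omega_3Q\,(2|\zeta|^2+\Re\zeta^2)\,dx+O(|a|n)+o(1)(\norm\zeta_6^2+n^2).
\]
Here $Q\,\Omega_3Q=-\ep^2(3I)^{-1}\phi_1\phi_2+O(\ep^3)$ in $L^{3/2}$.

Let $t\in I_j=[\tau_j/4,\tau_j/2]$, and integrate from $t$ to $\infty$. We use \eqref{packets}, \eqref{sizes} and \eqref{born}, and also that the $L^2L^6$ norm of $\xi_j$ on $(-\infty,\tau_j/2]$ is $o(\rho_j)$. This gives
\[
 -\la\ell(t)=\frac{\ep^2}{3I}\int_\R\!\int\phi_1\phi_2\,(2|\xi_j|^2+\Re\xi_j^2)\,dx\,dt'+O(\ep^3)\rho_j^2+o(\rho_j^2).
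\]
The Fourier transform of $\xi_j$ in time is supported in $(-\infty,E]$, and $E<0$. So by Plancherel's theorem the term with $\xi_j^2$ integrates to zero. The other part of the double integral equals
\[
 4\,\mathbf n_{j,1}\mathbf n_{j,2}\,\rho_j^2\int_\R\!\int x_1^2x_2^2\,\varphi^2|f|^2\,dx\,dt' .
\]
The last integral is independent of $j$ and $\ep$. It is positive, since $\varphi$ solves a linear ordinary differential equation and so has isolated zeros.

Restrict to the infinitely many $j$ with $\mathbf n_{j,1}\mathbf n_{j,2}\ge1/4$. For small $\ep$ and large $j$, we then have $-\la\ell\ge C^{-1}\rho_j^2$ on $I_j$. Since $\ell=\wei{i\Omega_3Q,a}+o(1)|a|$, and $|a|\les\rho_j^2$ on $I_j$,
\[
 \Big|\int_{I_j}a\,dt\Big|\ge C^{-1}\tau_j\rho_j^2=C^{-1}(\log\tau_j)^2 .
\]
On the other hand, integrate the first equation of \eqref{theta} over $I_j$. Using $\theta\to0$ and \eqref{sizes}, we find
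\[
 \Theta_1\Big(\int_{I_j}a\,dt\Big)=o\big((\log\tau_j)^2\big).
\]
This is a contradiction, because $\Theta_1$ is injective. \qed

\end{document}
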